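\documentclass[12pt,titlepage]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[thm]{Proposition}
\def\qed{\hfill$\Box$\par\medskip}
\def\rend{\hfill$\Diamond$\par\medskip}
\def\Md{M_{\mathbf r}^{(d)}}

\title{Local chromatic number, cliques,\\ and a relative Zig-zag theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simonyi and Tardos proved that a topologically $t$-chromatic graph has local
chromatic number at least $\lceil t/2\rceil+1$. We prove a version of their
Zig-zag theorem relative to a clique of size $n$, which raises this bound to
$\lceil (t+n)/2\rceil$. In particular, the local chromatic number of every
generalized Mycielski graph is at least the average of its chromatic number and
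its clique number.

The new bound is attained for all $t>n\ge3$. Indeed, $d$ generalized Mycielski
steps with enough levels turn $K_n$ into a graph of local chromatic number
exactly $n+\lceil d/2\rceil$. Four levels are enough if $d$ is odd, and ten are
always enough. Starting from $K_2$, four levels give exactly
$\lfloor d/2\rfloor+3$ for every $d$. For three levels, where only the trivial
upper bound $d+2$ was known, we prove the bound $\lceil 2d/3\rceil+3$.
\end{abstract}

\section{Introduction}

The local chromatic number measures how many colors a proper coloring has to use
around a single vertex. Our graphs are finite and, apart from some auxiliary
paths, have no loops. We write $N(v)$ for the set of neighbors of a vertex $v$,
and say that $v$ {\em sees} the colors that occur on $N(v)$.

\begin{defi} {\rm(\cite{EFHKRS})}
The {\em local chromatic number} $\psi(G)$ is the least $k$ for which $G$ has a
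proper coloring, with any number of colors, in which each vertex sees at most
$k-1$ colors.
\end{defi}

This parameter lies between the fractional chromatic number and the chromatic
number $\chi(G)$, see \cite{KPS}. In particular, it is at least the clique
number $\omega(G)$. Simonyi and Tardos \cite{ST} found a lower bound of a
different kind. From Ky Fan's theorem \cite{Fan} they derived their Zig-zag
theorem, and from that the inequality
\begin{equation}\label{eq:ST}
\psi(G)\ge\lceil t/2\rceil+1
\end{equation}
for every topologically $t$-chromatic graph $G$, $t\ge2$. (The definition is
recalled in Subsection~\ref{ss:prel}.) Simonyi, Tardos, and Vre\'cica \cite{STV}
later proved
\begin{equation}\label{eq:STV}
\psi(G)\ge\lfloor t/2\rfloor+2
\end{equation}
for the smaller class of strongly topologically $t$-chromatic graphs, $t\ge3$.
Both bounds are best possible in their classes \cite{ST,STV}, so a better bound
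must use more about $G$ than the value of $t$. The additional information we use
is a clique around which the topological obstruction is built. The main examples
come from the following construction.

\begin{defi}
For $r\ge1$ let $P_r$ be the path $0,1,\dots,r$ with a loop at $r$. The {\em
generalized Mycielskian} $M_r(H)$ of a graph $H$ consists of an {\em apex} and
of the pairs $(a,v)$ with $1\le a\le r$ and $v\in V(H)$. We call $a$ the {\em
level} of $(a,v)$. The apex is joined to the vertices of level $1$, and $(a,v)$
is joined to $(b,w)$ if $ab\in E(P_r)$ and $vw\in E(H)$. For $d\ge1$ and
${\mathbf r}=(r_1,\dots,r_d)$ put
$$\Md(H)=M_{r_d}(\dots M_{r_2}(M_{r_1}(H))\dots).$$
\end{defi}

The graphs $\Md(K_2)$ are the {\em generalized Mycielski graphs}. As
$M_1(K_n)=K_{n+1}$, they include all the graphs $\Md(K_n)$ with $n\ge2$.
Stiebitz \cite{Stieb} proved that $\chi(\Md(K_n))=n+d$. These graphs are more
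than examples: a graph is strongly topologically $t$-chromatic exactly when some
$t$-chromatic generalized Mycielski graph has a homomorphism to it \cite{STW}.

For $n\ge2$ and all $r_i\ge4$, the results of \cite{ST,STV} give
\begin{equation}\label{eq:old}
\max\left\{n,\left\lfloor\frac{n+d}2\right\rfloor+2\right\}\le
\psi(\Md(K_n))\le n+\left\lfloor\frac d2\right\rfloor+2.
\end{equation}
The two sides are about $\min\{n,d\}/2$ apart. For $n=2$ the lower bound was
known to be exact if all $r_i\ge7$, and also if $d$ is even and all $r_i\ge4$.
Estimating $\psi(\Md(K_2))$ for ${\mathbf r}=(3,\dots,3)$ was posed as a problem
in \cite{ST}.

We close the gap in (\ref{eq:old}) by a new topological lower bound and by
colorings that match it. The precise statements follow.

\section{Results}

In Subsection~\ref{ss:prel} we define, for $0\le n<t$, when a graph is {\em
topologically $t$-chromatic over $K_n$}. For $n=0$ this is the notion used in
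(\ref{eq:ST}). For $n\ge1$ the reader may think of any graph that receives a
homomorphism from some $M_{\mathbf r}^{(t-n)}(K_n)$. Our main result is the
following.

\begin{thm}\label{thm:low}
If $G$ is topologically $t$-chromatic over $K_n$ and $t\ge2$, then
$$\psi(G)\ge\left\lceil\frac{t+\max\{n,2\}}2\right\rceil.$$
\end{thm}

For $n\le2$ this is (\ref{eq:ST}). Each further vertex of the clique contributes
twice as much as it does in (\ref{eq:ST}). We deduce Theorem~\ref{thm:low} from
the Relative Zig-zag Theorem of Subsection~\ref{ss:zig}, whose case $n=0$ is the
Zig-zag theorem of \cite{ST}. One consequence can be stated without any topology.

\begin{thm}\label{thm:avg}
Every generalized Mycielski graph $G$ satisfies
$$\psi(G)\ge\left\lceil\frac{\chi(G)+\omega(G)}2\right\rceil.$$
\end{thm}

The next theorem shows that Theorem~\ref{thm:low} is tight for all $t>n\ge3$, and
that Theorem~\ref{thm:avg} is tight for all $\chi>\omega\ge3$.

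\begin{thm}\label{thm:exact}
Let $n\ge3$ and $r_i\ge4$ for all $i$. If $d$ is even, assume also that
$r_1,r_2\ge10$. Then
$$\psi(\Md(K_n))=n+\left\lceil\frac d2\right\rceil.$$
\end{thm}

For even $d$ this formula is false when $n=2$, by (\ref{eq:STV}). Thus the extra
unit gained in \cite{STV} disappears as soon as the starting clique is a
triangle. For an arbitrary starting graph we have the following.

\begin{thm}\label{thm:four}
If $H$ has an edge and $r_i\ge4$ for all $i$, then
$$\omega(H)+\left\lceil\frac d2\right\rceil\le\psi(\Md(H))\le
\psi(H)+\left\lfloor\frac d2\right\rfloor+1.$$
Moreover, $\psi(\Md(K_2))=\lfloor d/2\rfloor+3$.
\end{thm}

The upper bound is one less than the general bound of \cite{ST} under the same
hypothesis. The last statement extends Theorem~5 of \cite{ST} from $r_i\ge7$ to
$r_i\ge4$.

Our final result concerns three levels. A coloring is {\em $2$-wide} if no walk
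of length $3$ has its two ends in the same color class.

\begin{thm}\label{thm:three}
{\rm(i)} If $r_i\ge3$ for all $i$, then
$\psi(\Md(H))\le\psi(H)+\lceil 2d/3\rceil+1$.

{\rm(ii)} If $G$ has a $2$-wide $t$-coloring, then
$\psi(G)\le\lceil2t/3\rceil+1$.
\end{thm}

Part (i) shows that with three levels, unlike with two, the local chromatic
number falls linearly behind the chromatic number. Part (ii) applies to the
$t$-chromatic graphs $G_t$ of Gy\'arf\'as, Jensen, and Stiebitz \cite{GyJS}, for
which Remark~6 of \cite{ST} points out the lack of a non-trivial upper bound. We
do not know whether the factor $2/3$ is optimal, see Section~\ref{sec:rem}.

\section{Lower bound}

\subsection{Topological preliminaries}\label{ss:prel}

We need one topological theorem. It is the following standard form of the
Borsuk-Ulam theorem, see for example \cite[\S4]{Dei}.

\medskip\noindent{\bf Borsuk-Ulam Theorem.}
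{\em Let $\Omega\subset{\mathbb R}^d$ be a bounded open set with
$0\in\Omega=-\Omega$. Every continuous map
$g:\partial\Omega\to{\mathbb R}^{d-1}$ satisfying $g(-x)=-g(x)$ has a zero.}
\medskip

The {\em box complex} $B_0(G)$ has two vertices $+v$ and $-v$ for each
$v\in V(G)$. The set $\{+v:v\in S\}\cup\{-v:v\in T\}$ is a simplex if each vertex
of $S$ is adjacent to each vertex of $T$. Here $S$ or $T$ may be empty. Following
\cite{ST}, the graph $G$ is {\em topologically $t$-chromatic} if there is a
continuous map from $S^{t-1}$ to the body of $B_0(G)$ that takes the antipodal
map to the exchange of signs.

It is convenient to work on the cube $I^d=[-1,1]^d$ and to identify $S^{d-1}$
with its boundary.

\begin{defi}\label{def:frame}
Let $n\ge0$ and $d\ge1$. Consider continuous functions $f_{j,v}:I^d\to[0,1]$,
where $0\le j\le n$ and $v\in V(G)$. Put $V_j(x)=\{v:f_{j,v}(x)>0\}$, and call
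the index $j$ {\em full} at $x$ if $f_{j,v}(x)=1$ for some $v$. These functions
form an {\em $(n,d)$-frame} in $G$ if the following hold for every $x\in I^d$.
\begin{description}
\item[(F1)] Each vertex of $V_i(x)$ is adjacent to each vertex of $V_j(-x)$,
except possibly when $i=j\ge1$.
\item[(F2)] If $0$ is full neither at $x$ nor at $-x$, then $x$ is an interior
point of $I^d$ and all of $1,\dots,n$ are full at $x$.
\end{description}
We say that $G$ is {\em topologically $t$-chromatic over $K_n$} if it has an
$(n,t-n)$-frame.
\end{defi}

The clique sits at the center of the cube. Indeed, (F1) gives $V_0(0)=\emptyset$.
So $V_1(0),\dots,V_n(0)$ are non-empty by (F2), and one vertex from each of them
spans a $K_n$. The following lemma justifies the rest of the name.

\begin{lem}\label{lem:basic}
{\rm(i)} A graph has a $(0,t)$-frame if and only if it is topologically
$t$-chromatic.

{\rm(ii)} A graph with an $(n,d)$-frame is topologically $(n+d)$-chromatic.

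{\rm(iii)} If $G$ has an $(n,d)$-frame and a homomorphism to $G'$, then $G'$ has
an $(n,d)$-frame.
\end{lem}

\proof
(i) Given a frame and $x\in\partial I^t$, put weight $f_{0,v}(x)$ on $+v$ and
weight $f_{0,v}(-x)$ on $-v$. By (F2) these weights are not all zero, and by (F1)
they are supported on a simplex. Dividing by their sum gives the required map.

Conversely, given such a map, let $a_v(x)$ be the barycentric coordinate of $+v$
in the image of $x\in\partial I^t$. The coordinate of $-v$ is then $a_v(-x)$, and
some coordinate is at least $1/(2|V(G)|)$. Hence
$$f_{0,v}(\lambda x)=\lambda\min\{1,2|V(G)|a_v(x)\}\qquad(0\le\lambda\le1)$$
is a $(0,t)$-frame.

(ii) For $(x,y)\in I^d\times I^n$ put
$$f'_{0,v}(x,y)=\max\{f_{0,v}(x),\,y_1f_{1,v}(x),\dots,y_nf_{n,v}(x)\}.$$
Since $y_j$ and $-y_j$ are never both positive, (F1) holds for $f'$. Let $(x,y)$
be a boundary point. By (F2) for $f$, either $0$ is full at one of $\pm x$, or
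there is a $j\ge1$ that is full at both and has $|y_j|=1$. In both cases $0$ is
full for $f'$ at one of $\pm(x,y)$. So $f'$ is a $(0,n+d)$-frame.

(iii) For $u\in V(G')$ take the maximum of the functions $f_{j,v}$ over the
preimages $v$ of $u$, or zero if there is no preimage.
\qed

\subsection{The Relative Zig-zag Theorem}\label{ss:zig}

Write $V(x)=V_0(x)\cup\dots\cup V_n(x)$. For $n=0$ the sets $V(x)$ and $V(-x)$
are the sides of a complete bipartite subgraph, so they share no color. For
$n\ge1$ they may share colors. We find a point where each side has $n$ shared
colors in addition to its half of a zig-zag of length $d$.

\medskip\noindent{\bf Relative Zig-zag Theorem.}
{\em Consider an $(n,d)$-frame in $G$ and a proper coloring $c$ of $G$ by any
number of linearly ordered colors. There are colors $\delta_1<\dots<\delta_d$ and
a point $x\in I^d$, with $0$ full neither at $x$ nor at $-x$, such that the
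following hold for both $\varepsilon=1$ and $\varepsilon=-1$.
\begin{description}
\item[(a)] The colors $\delta_i$ with $(-1)^i=\varepsilon$ occur on
$V(\varepsilon x)$.
\item[(b)] There are $n$ distinct colors
$\gamma_1^\varepsilon,\dots,\gamma_n^\varepsilon$, different from the colors in
{\rm(a)}, such that $\gamma_j^\varepsilon$ occurs both on $V_j(x)$ and on
$V_j(-x)$.
\end{description}}

\proof
Let the colors be $1,\dots,m$ in their natural order, all of them used. Define
$F,\Phi:I^d\to{\mathbb R}^m$ by
$$F_\gamma(x)=\max\{f_{j,v}(x):0\le j\le n,\ c(v)=\gamma\},\qquad
\Phi(x)=F(x)-F(-x).$$
Then $\Phi$ is continuous and odd, and $F_\gamma(x)>0$ means that $\gamma$ occurs
on $V(x)$. Since $c$ is proper, (F1) gives
\begin{equation}\label{eq:common}
\hbox{if a color occurs on $V_i(x)$ and on $V_j(-x)$, then $i=j\ge1$.}
\end{equation}
In particular, a color occurring on $V_0(x)$ is absent from $V(-x)$. Therefore
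\begin{equation}\label{eq:one}
\hbox{if $0$ is full at $x$ or at $-x$, then $\|\Phi(x)\|_\infty=1$.}
\end{equation}

Let $\Omega=\{x\in I^d:\|\Phi(x)\|_\infty<1/2\}$. By (F2) and (\ref{eq:one}) this
set avoids $\partial I^d$, so it is open in ${\mathbb R}^d$. It is bounded, it
satisfies $0\in\Omega=-\Omega$, and $\|\Phi\|_\infty=1/2$ on $\partial\Omega$.
The Borsuk-Ulam Theorem gives a point $x\in\partial\Omega$ with
\begin{equation}\label{eq:moments}
\sum_{\gamma=1}^m\gamma^k\,\Phi_\gamma(x)=0\qquad\hbox{for }0\le k\le d-2.
\end{equation}
By (\ref{eq:one}), the index $0$ is full neither at $x$ nor at $-x$.

The sequence $\Phi_1(x),\dots,\Phi_m(x)$ is not identically zero. If its non-zero
terms changed sign at most $d-2$ times, there would be a polynomial $h$ of degree
at most $d-2$ with $h(\gamma)\Phi_\gamma(x)>0$ whenever $\Phi_\gamma(x)\ne0$.
This contradicts (\ref{eq:moments}). So, after replacing $x$ by $-x$ if
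necessary, we find $\delta_1<\dots<\delta_d$ with $(-1)^i\Phi_{\delta_i}(x)>0$
for all $i$.

Fix $\varepsilon$ and put $y=\varepsilon x$. If $(-1)^i=\varepsilon$, then
$F_{\delta_i}(y)\ge\Phi_{\delta_i}(y)>0$. This proves (a).

To prove (b) we take the colors from the opposite side. By (F2), for each
$1\le j\le n$ there is a vertex $v_j$ with $f_{j,v_j}(-y)=1$. Let
$\gamma_j=c(v_j)$. Then $F_{\gamma_j}(-y)=1$, and hence
$$\Phi_{\gamma_j}(y)\le0\qquad\hbox{and}\qquad
F_{\gamma_j}(y)=1+\Phi_{\gamma_j}(y)\ge1/2.$$
By the first inequality, $\gamma_j$ is not one of the colors in (a). By the
second, it occurs on $V(y)$. As it also occurs on $V_j(-y)$, statement
(\ref{eq:common}) shows that it occurs on $V_j(y)$ and on no other $V_i(y)$. Thus
$\gamma_1,\dots,\gamma_n$ are distinct, and we can take
$\gamma_j^\varepsilon=\gamma_j$.
\qed

\noindent{\em Remark 1.}
Obtaining Ky Fan's alternation from the moment curve, as in (\ref{eq:moments}),
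is a known device, cf.\ \cite{Ziv}. What gives (b) is that we apply it on the
level set $\|\Phi\|_\infty=1/2$ and not on the boundary of the cube.
\rend

\noindent{\bf Proof of Theorem~\ref{thm:low}.}
Fix a proper coloring of $G$. By Lemma~\ref{lem:basic}, the graph has a
$(0,t)$-frame. For this frame the theorem above gives a point $x$ such that
$V(x)\ne\emptyset$ and $V(-x)$ carries at least $\lceil t/2\rceil$ colors. A
vertex of $V(x)$ sees all of them. This is (\ref{eq:ST}), and it settles the case
$n\le2$.

Now let $n\ge3$ and $d=t-n$. Deleting the functions $f_{n,v}$ from an
$(n,d)$-frame leaves an $(n-1,d)$-frame. Apply the Relative Zig-zag Theorem to
this smaller frame, with $\varepsilon=-1$. We get a point $x$ for which
$$V_0(-x)\cup\dots\cup V_{n-1}(-x)$$
carries at least $n-1+\lceil d/2\rceil$ colors. The index $0$ is full neither at
$x$ nor at $-x$, so (F2) for the original frame gives $V_n(x)\ne\emptyset$. By
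(F1), a vertex of $V_n(x)$ sees all these colors. Hence
$\psi(G)\ge n+\lceil d/2\rceil=\lceil(t+n)/2\rceil$.
\qed

\subsection{Generalized Mycielski graphs}\label{ss:myc}

We write $G\to G'$ if there is a homomorphism from $G$ to $G'$. This implies
$\psi(G)\le\psi(G')$ and $M_r(G)\to M_r(G')$. Merging the last two levels shows
that $M_{r+1}(H)\to M_r(H)$. So we may increase the parameters $r_i$ when proving
lower bounds, and decrease them when proving upper bounds.

As in \cite{ST}, we view the vertices of $\Md(H)$ as words. Their letters come
from $P_{r_d},\dots,P_{r_1}$, in this order. Call the loopless end of a path
$P_r$ its {\em tip}. A {\em long word} consists of $d$ letters other than tips,
followed by a vertex of $H$, which we call its {\em track}. A {\em short word}
consists of at most $d$ letters, of which the last and only the last is a tip.
Two words are adjacent exactly when
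\begin{itemize}
\item their letters are adjacent at each position where both have a letter, and
\item if both are long, their tracks are adjacent in $H$.
\end{itemize}

For $r=2s$ it is useful to rename the vertices of $P_r$, starting from the loop,
as $0,-1,1,-2,2,\dots,-s,s$. In this {\em centered notation} the tip is $s$, and
\begin{equation}\label{eq:cent}
\hbox{the letters $p$ and $q$ are adjacent if and only if $p+q\in\{0,-1\}$.}
\end{equation}

\begin{prop}\label{prop:frame}
For all $n\ge1$ and all $\mathbf r$, the graph $\Md(K_n)$ is topologically
$(n+d)$-chromatic over $K_n$.
\end{prop}

\proof
By Lemma~\ref{lem:basic}(iii) we may assume that all $r_i$ equal $2s$. We use the
centered notation and let $V(K_n)=\{1,\dots,n\}$. Choose a continuous function
$w:{\mathbb R}\to[0,1]$ that equals $1$ on $[-1/4,3/4]$ and vanishes outside
$(-1/2,1)$. For a word $v$ with letters $p_1,\dots,p_k$ put
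$$g_v(x)=\min_{1\le i\le k}w(sx_i-p_i).$$
Let $f_{j,v}=g_v$ if $v$ is a long word on track $j$, or if $v$ is short and
$j=0$. Let $f_{j,v}=0$ otherwise.

If $w(sx_i-p)>0$ and $w(-sx_i-q)>0$, then adding the two arguments gives
$-1<-p-q<2$. So $p$ and $q$ are adjacent by (\ref{eq:cent}). Thus two words $u,v$
with $g_u(x)>0$ and $g_v(-x)>0$ are adjacent, unless they are long words on the
same track. This is (F1).

Given $x$, choose letters $p_i\in\{-s,\dots,s\}$ with $w(sx_i-p_i)=1$, taking
$p_i=s$ whenever $x_i=1$. If some $p_i$ equals $s$, the letters up to the first
such position form a short word $v$ with $g_v(x)=1$, so $0$ is full at $x$.
Otherwise the long words with letters $p_1,\dots,p_d$ show that $1,\dots,n$ are
full at $x$. If $x\in\partial I^d$, the first case occurs for $x$ or for $-x$.
This proves (F2).
\qed

\noindent{\bf Proof of Theorem~\ref{thm:avg}.}
Let $G=\Md(K_2)$, and let $k$ of the parameters $r_i$ be equal to $1$. The step
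$M_1$ adds a vertex joined to all others, so it raises the clique number by one.
If $r\ge2$ and $H$ has an edge, then $\omega(M_r(H))=\omega(H)$, since the
neighbors of the apex are independent and the graph without the apex has a
homomorphism to $H$. Thus $\omega(G)=k+2$, while $\chi(G)=d+2$. If $k=d$, then $G$
is complete and we are done, so let $k<d$.

For every $H$ we have $M_r(M_1(H))\to M_1(M_r(H))$. Indeed, if $z$ is the apex of
$M_1(H)$, then the vertices $(a,z)$ are independent, and the other vertices induce
$M_r(H)$. Using this repeatedly, we get $M_{{\mathbf r}'}^{(d-k)}(K_{k+2})\to G$,
where ${\mathbf r}'$ consists of the parameters different from $1$. By
Proposition~\ref{prop:frame} and Lemma~\ref{lem:basic}(iii), the graph $G$ is
topologically $\chi(G)$-chromatic over $K_{\omega(G)}$. Now apply
Theorem~\ref{thm:low}.
\qed

\section{Upper bound}

The colorings in this section are built a few Mycielski steps at a time. One
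color is shared by all the steps, and we pay for it only once.

\subsection{Colorings with a free color}

\begin{defi}
Let $\psi_0(G)$ be the least $k$ for which $G$ has a proper coloring in which each
vertex sees at most $k$ colors other than a distinguished color $0$.
\end{defi}

The color $0$ need not be used. Hence
\begin{equation}\label{eq:free}
\psi_0(G)+1\le\psi(G)\le\psi_0(G)+2.
\end{equation}
Also, $G\to G'$ implies $\psi_0(G)\le\psi_0(G')$. The next two lemmas both grow
out of the coloring of $C_9=M_4(K_2)$ in Remark~5 of \cite{ST}, which shows that
$\psi_0(C_9)=1$.

\begin{lem}\label{lem:one}
If $H$ has an edge, then $\psi_0(M_4(H))\le\psi(H)-1$.
\end{lem}

\proof
Take a coloring $c$ of $H$ that attains $\psi(H)$ and uses neither $0$ nor
$\alpha$. Give color $0$ to the apex and to level $3$, give color $\alpha$ to
level $1$, and give color $c(v)$ to $(2,v)$ and $(4,v)$. This coloring is proper.
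The only non-zero color seen by the apex or by a vertex of level $2$ is $\alpha$.
The non-zero colors seen by any other vertex $(a,v)$ belong to $c(N_H(v))$. As
$\psi(H)\ge2$, the lemma follows.
\qed

\begin{lem}\label{lem:two}
For every graph $H$ we have $\psi_0(M_4(M_3(H)))\le\psi_0(H)+1$.
\end{lem}

\proof
Let $c$ attain $\psi_0(H)$, and let $\alpha_1,\alpha_2,\alpha_3$ be new colors.
Give color $0$ to the one-letter word $0$. Color a word with letters $a,b$, and
with track $v$ if it is long, according to the table
$$\begin{array}{c|cccc}
&b=0&b=1&b=2&b=3\\ \hline
a=1&\alpha_1&\alpha_1&\alpha_1&\alpha_1\\
a=2&\alpha_2&\alpha_3&\alpha_2&c(v)\\
a=3&0&0&c(v)&c(v)\\
a=4&\alpha_2&\alpha_3&\alpha_2&c(v)
\end{array}$$
The classes of $\alpha_1,\alpha_2,\alpha_3$ are independent, since they satisfy
$a=1$, $b\in\{0,2\}$, and $b=1$, respectively. The word $0$ sees only $\alpha_1$.
The words with $a=3$ and $b\le1$ see only $\alpha_2$ or $\alpha_3$. Two adjacent
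words colored by $c$ have adjacent tracks. So the coloring is proper.

A word that sees $\alpha_1$ starts with $0$ or $2$. Its neighbors start with $1$
or $3$, so it sees neither $\alpha_2$ nor $\alpha_3$. No word sees both $\alpha_2$
and $\alpha_3$, because no vertex of $P_3$ is adjacent both to $1$ and to one of
$0,2$. Thus each word sees at most one new color.

The words colored by $c$ contain no letter $1$, so no short word is adjacent to
them. A long word on track $v$ sees on them only colors from $c(N_H(v))$. This
proves the lemma.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:four}.}
The lower bound follows from $\Md(K_{\omega(H)})\to\Md(H)$,
Proposition~\ref{prop:frame}, and Theorem~\ref{thm:low}.

For the upper bound, start from $\psi_0(H)\le\psi(H)-1$ if $d$ is even, and from
Lemma~\ref{lem:one} if $d$ is odd. The remaining steps form $\lfloor d/2\rfloor$
consecutive pairs. By Lemma~\ref{lem:two}, each pair raises $\psi_0$ by at most
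one. So $\psi_0(\Md(H))\le\psi(H)-1+\lfloor d/2\rfloor$, and (\ref{eq:free}) gives
the bound.

For $H=K_2$ this bound is $\lfloor d/2\rfloor+3$. It is matched by (\ref{eq:STV}),
since $\Md(K_2)$ is strongly topologically $(d+2)$-chromatic \cite{ST}.
\qed

\noindent{\em Remark 2.}
The proof needs four levels only in every second step. It is enough that $r_i\ge4$
for $i\equiv d\pmod2$ and $r_i\ge3$ for the other $i$.
\rend

\subsection{Complete graphs}

We have $\psi_0(K_n)=n-1$, and by Lemma~\ref{lem:one} the first Mycielski step
does not raise this value. For $n\ge3$ the second step can also be made free of
charge. The idea is to move the color $0$ from one track to another.

\begin{lem}\label{lem:grid}
If $n\ge3$, then $\psi_0(M_{10}(M_{10}(K_n)))\le n-1$.
\end{lem}

\proof
We use the colors $0,1,\dots,n-1,\alpha_1,\alpha_2,\alpha_3$ and the following
vectors of length $n$, where $i\in\{1,2,3\}$:
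$$\begin{array}{ll}
C=(1,\dots,n-2,\ n-1,\ 0),\qquad&O=(0,\dots,0),\\
A_i=(1,\dots,n-2,\ n-1,\ \alpha_i),\qquad&X_i=(\alpha_i,\dots,\alpha_i),\\
D_i=(1,\dots,n-2,\ 0,\ \alpha_i).
\end{array}$$
In the centered notation the letters are $-5,\dots,5$. We place one of these
vectors at each {\em position} $(p,q)$, where $p$ is the row and $q$ the column:
$$\begin{array}{r|ccccccccccc}
&-5&-4&-3&-2&-1&0&1&2&3&4&5\\ \hline
5&X_1&X_1&X_1&X_1&X_1&X_1&X_1&X_1&X_1&X_1&X_1\\
4&X_2&X_2&X_2&X_2&X_1&X_1&X_1&X_1&X_1&X_1&X_1\\
3&X_2&X_2&X_2&X_2&O&D_1&D_1&D_1&D_1&X_1&X_1\\
2&D_2&D_2&D_2&D_2&O&A_1&A_1&A_1&D_1&X_1&X_1\\
1&D_2&A_2&A_2&A_2&C&A_1&A_1&A_1&D_1&X_1&X_1\\
0&D_2&A_2&A_2&A_2&C&A_1&A_1&A_1&D_1&X_1&X_1\\
-1&D_2&D_2&D_2&O&O&C&C&O&O&X_1&X_1\\
-2&X_2&X_2&X_2&O&O&A_3&A_3&D_3&X_3&X_3&X_3\\
-3&X_3&X_3&X_3&X_3&D_3&A_3&A_3&D_3&X_3&X_3&X_3\\
-4&X_3&X_3&X_3&X_3&D_3&A_3&A_3&D_3&X_3&X_3&X_3\\
-5&X_3&X_3&X_3&X_3&D_3&D_3&D_3&D_3&X_3&X_3&X_3
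\end{array}$$
The long word with letters $p,q$ and track $j$ gets the $j$th coordinate of the
vector at $(p,q)$. The short word with letters $p,5$ gets the single color of the
vector at $(p,5)$. The one-letter word $5$ is represented by the whole top row and
gets $\alpha_1$. Call two positions {\em opposite} if their sum lies in
$\{0,-1\}^2$. By (\ref{eq:cent}), adjacent words occupy opposite positions.

We first check that the coloring is proper. A color $j\in\{1,\dots,n-1\}$ occurs
only on track $j$, so its class is independent.

Consider next the colors $\alpha_i$. The symbols with index $3$ lie in rows
$p\le-2$, and those with index $2$ lie in columns $q\le-2$. In neither case can two
of them be opposite. Row $5$ is opposite only to row $-5$, where all indices are
$3$. The other symbols with index $1$ satisfy $p+q>0$, except for the one at
$(0,0)$. So the only opposite pair with equal indices is $(0,0)$ with itself, and
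there $\alpha_1$ is used on a single vertex.

It remains to consider the color $0$. The positions opposite to an $O$ form the set
$$\{0,1,2\}^2\ \cup\ \big(\{0,1\}\times\{-4,-3,-2\}\big)\ \cup\
\big(\{-4,-3,-2\}\times\{0,1\}\big).$$
They all carry vectors $A_i$, which do not contain $0$. The positions opposite to a
$C$ form the set
$$\big(\{0,1\}\times\{-2,-1,0\}\big)\ \cup\ \big(\{-2,-1,0\}\times\{0,1\}\big),$$
and they carry $C$ or some $A_i$. Hence, if two opposite vectors contain $0$, then
both are $C$ or both are of the form $D_i$. In either case the color $0$ is on the
same track in both. So the coloring is proper.

We now count the colors seen. Inspection of the table shows that a $2\times2$ block
of consecutive rows and columns never contains
\begin{itemize}
\item a symbol $X_k$ together with $C$ or some $A_i$,
\item $A_i$ or $D_i$ together with a symbol of a different index, or
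\item all of $X_1,X_2,X_3$.
\end{itemize}
So the symbols in each block belong to a set of one of the three types
$$\{O,C,A_i,D_i\},\qquad\{O,D_i,X_i\},\qquad\{O,X_i,X_k\}.$$
A set of the second type has $n-1$ non-zero colors in all. A set of the third type
has at most $2\le n-1$. A block of the first type contains no short word, and each
track has at most one non-zero color in it.

The neighbors of a long word lie in one block and avoid its own track. So a long
word sees at most $n-1$ non-zero colors. The neighbors of a short word with letters
$p,5$ lie in two consecutive positions of column $-5$. The neighbors of the word $5$
lie in row $-5$. In both cases the symbols involved belong to a set of the second or
third type. This completes the proof.
\qed

\noindent{\bf Theorem~\ref{thm:exact}} (restated)
{\em Let $n\ge3$ and $r_i\ge4$ for all $i$. If $d$ is even, assume also that
$r_1,r_2\ge10$. Then $\psi(\Md(K_n))=n+\lceil d/2\rceil$.}
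\medskip

\proof
Theorem~\ref{thm:four} gives the lower bound, and for odd $d$ it also gives the upper
bound. For even $d$ apply Lemma~\ref{lem:grid} to the first two steps and
Lemma~\ref{lem:two} to the remaining $(d-2)/2$ pairs. This gives
$\psi_0(\Md(K_n))\le n-2+d/2$. Now use (\ref{eq:free}).
\qed

\subsection{Three levels and $2$-wide colorings}

Here we arrange colors in cyclically ordered triples and merge a large part of each
triple into one new color. Merging classes along a tournament is familiar from
distributed color reduction, cf.\ \cite{KW}. The point of a cyclic triple is that no
vertex can see two of the three classes that remain.

\begin{lem}\label{lem:three}
For every graph $H$ we have $\psi_0(M_3(H))\le\psi_0(H)+1$ and
$\psi_0(M_3(M_3(M_3(H))))\le\psi_0(H)+2$.
\end{lem}

\proof
Let $c$ attain $\psi_0(H)$. For the first inequality give color $0$ to the apex, a new
color to level $1$, and color $c(v)$ to $(2,v)$ and $(3,v)$.

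For the second, we use the letters $0,1,2,3$ with tip $0$. Let $\sigma$ be the cyclic
permutation $1\mapsto2\mapsto3\mapsto1$ of the positions. Any two distinct positions
can be written as $j$ and $\sigma(j)$. Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be new
colors.

A word with all letters in $\{2,3\}$ is long, and it gets the color of its track under
$c$. For any other word $u$, let $j$ be the first position with $u_j\le1$. If $u_j=0$,
we give $u$ the color $0$. If $u_j=1$, then $u$ has a letter at position $\sigma(j)$.
We give $u$ the color $\alpha_j$ if $u_{\sigma(j)}\in\{0,2\}$, and the color $\beta$
otherwise.

Every neighbor of a short word contains a letter $1$, so it has a new color. The long
words without a new color are colored by $c$. Hence there is no conflict among the old
colors, and each word sees at most $\psi_0(H)$ old colors other than $0$. The class of
$\alpha_j$ is independent, as all its words have the letter $1$ at position $j$. Two
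adjacent words $u,u'$ of color $\beta$ would have their first $1$ at different
positions, say at $j$ and at $\sigma(j)$, respectively. Then $u_{\sigma(j)}$ is adjacent
to $1$, so it lies in $\{0,2\}$ and $u$ has color $\alpha_j$, a contradiction. Thus the
coloring is proper.

Suppose that a word $v$ has a neighbor $u$ of color $\alpha_j$ and a neighbor $u'$ of
color $\alpha_{\sigma(j)}$. The first $1$ of $u'$ is at position $\sigma(j)$. So $v$ has
no $0$ before this position, and its letter there belongs to $\{0,2\}$. But
$u_{\sigma(j)}\in\{0,2\}$ too, and $\{0,2\}$ is independent in $P_3$. This contradiction
shows that each word sees at most one $\alpha_j$, and so at most two new colors.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:three}.}
(i) Group the steps into $\lfloor d/3\rfloor$ consecutive triples and at most two single
steps. Lemma~\ref{lem:three} gives $\psi_0(\Md(H))\le\psi_0(H)+\lceil2d/3\rceil$. Now
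apply (\ref{eq:free}) on both sides.

(ii) Let $c$ be a $2$-wide $t$-coloring, and put $S(v)=c(N(v))$. The coloring is proper,
and $S(u)\cap S(v)=\emptyset$ for every edge $uv$. Choose $\lfloor t/3\rfloor$ disjoint
triples of colors, and let $\sigma$ permute each triple cyclically. If $c(v)$ lies in a
triple $T$ and $\sigma(c(v))\notin S(v)$, recolor $v$ with a new color $\beta_T$.

If two adjacent vertices have their old colors in $T$, then one of these colors is the
image of the other under $\sigma$. So the two vertices are not both recolored, and the new
coloring is proper. If a neighbor $u$ of $v$ keeps its color $a\in T$, then
$\sigma(a)\in S(u)$. Therefore $a\in S(v)$ and $\sigma(a)\notin S(v)$. For a given $v$ this
holds for at most one $a\in T$. So $v$ sees at most two colors of $T\cup\{\beta_T\}$, and at
most $t-\lfloor t/3\rfloor=\lceil2t/3\rceil$ colors altogether.
\qed

\section{Further remarks}\label{sec:rem}

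Our results do not determine $\psi(\Md(K_n))$ for every vector $\mathbf r$. We point out
two gaps.

\subsection{Three levels}

For ${\mathbf r}=(3,\dots,3)$ we now have
$$\lfloor d/2\rfloor+3\le\psi(\Md(K_2))\le\lceil2d/3\rceil+3.$$
The graph $G_t$ of \cite{GyJS} has a $2$-wide $t$-coloring and is strongly topologically
$t$-chromatic \cite{ST}. So for $t\ge3$ we have
$$\lfloor t/2\rfloor+2\le\psi(G_t)\le\lceil2t/3\rceil+1,$$
and in particular $\psi(G_6)=5$. We could not determine the growth rate in either case.
Both families are triangle-free, so Theorem~\ref{thm:low} adds nothing to
(\ref{eq:STV}) for them.

\subsection{The first two steps}

We do not know whether the condition $r_1,r_2\ge10$ in Theorem~\ref{thm:exact} can be
dropped. If $n\ge3$, $d$ is even, and we assume only that all $r_i\ge4$, then
Theorem~\ref{thm:four} leaves the two values $n+d/2$ and $n+d/2+1$ for $\psi(\Md(K_n))$.

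\end{document}
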